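\documentclass[a4paper]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theo}{Theorem}[section]
\newtheorem{coro}[theo]{Corollary}
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lemma}[theo]{Lemma}
\theoremstyle{definition}
\newtheorem{defo}[theo]{Definition}
\newcommand{\note}{\noindent\textbf{Note: }}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\J}{\mathcal{J}}
\newcommand{\hy}{\hat{y}}
\newcommand{\cg}{\check{g}}
\DeclareMathOperator{\ini}{in}
\DeclareMathOperator{\ord}{ord}

\begin{document}

\title[Contractibility of Cluster Complexes]{Cluster Complexes without Reddening Sequences are Contractible}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The cluster complex of a quiver of Dynkin type is a sphere. We consider the cluster complex of an arbitrary quiver, and prove that it is contractible whenever the quiver has no reddening sequence. This applies, for example, to every quiver having a non-degenerate potential with infinite dimensional Jacobian algebra.

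We also show that, for every quiver and every grading of its cluster algebra, the cluster variables of positive degree span a subcomplex which is empty or contractible. Both results rest on a local finiteness theorem for cluster variables, which we obtain from Nadel's vanishing theorem.
\end{abstract}

\maketitle

\section{Introduction}

The cluster algebras of finite type were classified by Dynkin diagrams in \cite{FZ2}. In the simply-laced case, their clusters correspond to the cluster-tilting objects of a cluster category \cite{BMRRT}, and each cluster is governed by a root system. Indeed, its exchange matrix has a positive quasi-Cartan companion \cite{BGZ}, which is realised by a companion basis of the root lattice \cite{Par}. The way in which the clusters fit together is recorded by the cluster complex $\Delta(Q)$ of the quiver $Q$, whose vertices are the cluster variables and whose maximal simplices are the clusters. In Dynkin type, this is the boundary of a simplicial polytope \cite{CFZ}.

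A general quiver has no root system of this kind, and much less is known about $\Delta(Q)$. Fomin, Shapiro and Thurston \cite{FST} found its homotopy type for the quivers of triangulated surfaces, using the contractibility of arc complexes \cite{Har,Hat}. In each case, the complex is contractible or is homotopy equivalent to a sphere. It is natural to ask whether this always happens. The difficulty is that a general mutation class has no geometric model, and the associated cluster category need not be Hom-finite.

Quivers fall into two families, according to whether or not they have a reddening sequence (see \cite{KD}). Our main result answers the question for the whole of one family.

\begin{theo}\label{main}
Let $Q$ be a quiver with no loops or $2$-cycles. If $Q$ has no reddening sequence, then $\Delta(Q)$ is contractible.
\end{theo}

So any non-trivial homology or homotopy group of $\Delta(Q)$ forces the existence of a reddening sequence. Our second result has no hypothesis on the quiver. Here, a grading is a real grading of the coefficient-free cluster algebra for which the cluster variables are homogeneous.

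\begin{theo}\label{graded}
For every quiver $Q$ and every grading, the full subcomplex of $\Delta(Q)$ on the cluster variables of positive degree is empty or contractible.
\end{theo}

We do not determine the homotopy type of $\Delta(Q)$ when $Q$ has a reddening sequence, so the question above is not settled here for those quivers.

Section~\ref{background} collects the results on cluster algebras that we use. In Section~\ref{valuations}, we study monomial valuations, which take the place of the linear forms on a root lattice. The pairing used there is essentially Cao's tropical invariant \cite{Cao}. Our result on initial forms is a variant of Qin's freezing operators \cite{Qin}, and it recovers a result of Muller \cite{Mul} on the restriction of chambers.

The idea of the proof is to maximise a sum of valuations over the cluster variables, and to follow the maximisers as the sum varies. This was suggested by the largest lifts of Knutson and Tao \cite{KT}, and by the proof of Liu and Xu \cite{LX} that Koll\'ar valuations form a path connected set. The main obstacle is that the maximisers might escape to infinity. To rule this out, we construct approximate roots of cluster variables in Section~\ref{roots}, adapting an argument of Nakayama \cite[Chapter V, \S1]{Nak}. Section~\ref{tests} deduces the local finiteness theorem, and Section~\ref{subcomplexes} uses it to produce contractible subcomplexes. Finally, Section~\ref{reddening} shows that the only obstruction to contracting the whole complex gives rise to a reddening sequence.

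\section{Cluster Algebras and Cluster Complexes}\label{background}

We start by fixing our set-up. Let $B$ be a skew-symmetric $m\times m$ integer matrix of determinant $1$, and let $0\le n\le m$. We consider the seeds $t$ obtained from an initial seed $t_0$ with matrix $B$ by mutating at the indices $1,\ldots,n$. The seed $t$ has variables $x_{1;t},\ldots,x_{m;t}$ and matrix $B_t=(b_{ij})$. The first $n$ variables form its \emph{cluster}, and the others are \emph{frozen}. The quiver $Q$ is given by the upper left $n\times n$ block $B^\circ$ of $B$. Every quiver arises in this way, by taking principal coefficients, and the cluster complex $\Delta=\Delta(Q)$ does not depend on the coefficients \cite{CKLP}.

We write $\hy_{j;t}=\prod_i x_{i;t}^{b_{ij}}$ for $1\le j\le m$, and $[a]_+=\max(a,0)$. If $t'=\mu_k t$, then $B_{t'}=EB_tE^T$. Here $E=E^{-1}$ differs from the identity only in column $k$, which is $-e_k+[\pm B_te_k]_+$, and either sign may be used.

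The upper cluster algebra $U$ consists of the rational functions which are Laurent polynomials over $\mathbb{C}$ in every seed. We need the following facts.

\begin{enumerate}
\item[(F1)] The cluster variables lie in $U$, and the frozen variables occur in their Laurent expansions with non-negative exponents \cite{FZ1,FZ2}. A function lies in $U$ if it is Laurent in $t_0$ and in the $n$ adjacent seeds \cite{BFZ}.
\item[(F2)] For each cluster variable $x$ and seed $t$, we have $x=x_t^{g}F(\hy_{1;t},\ldots,\hy_{n;t})$, where $g=g^t(x)\in\Z^m$. The polynomial $F$ has constant term $1$, and has a monomial divisible by all of its other monomials. We write $\cg^t(x)$ for the exponent of the corresponding term of $x$. The first $n$ entries of $g$ determine $x$ \cite{FZ4,DWZ}.
\item[(F3)] If $x$ is not in $t$, then $F$ is irreducible, and in particular non-constant \cite{CK}. Also, for $k\le n$, the least exponent of $x_{k;t}$ in $x$ is non-positive \cite{CL}.
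\item[(F4)] If $t'=\mu_kt$, the vectors $g$ and $g'$ of a cluster monomial in $t$ and $t'$ satisfy $g'_k=-g_k$ and $g'_j=g_j+[b_{jk}]_+g_k-b_{jk}\min(g_k,0)$ for $j\ne k$ \cite{FZ4,DWZ}. Replacing $B$ by $-B$ interchanges $g$ and $\cg$.
\item[(F5)] The seeds containing a given set of cluster variables are connected by mutations which do not change those variables \cite{CL}.
\end{enumerate}

Given a seed $t$ and a subset $I\subseteq\{1,\ldots,n\}$, we may allow only mutations in $I$ and regard the other variables of $t$ as frozen. We call the result an \emph{$I$-pattern}. All of our definitions and results apply to it, and we then use a subscript $I$. By (F5), its cluster complex is the link in $\Delta$ of the newly frozen variables. If just one cluster variable $z$ is frozen, we call the pattern the \emph{link of $z$}. Note that $U\subseteq U_I$.

A \emph{reddening sequence} is a sequence of mutations from a seed $s$ to a seed $t$ such that all $c$-vectors of $t$ with respect to $s$ are non-positive. Each $c$-vector is non-zero and is either non-negative or non-positive \cite{DWZ}. At the end of a reddening sequence, the $c$-vectors are the negatives of the standard basis vectors \cite{BDP}. The existence of a reddening sequence is preserved by mutation and by passing to full subquivers \cite{Mul}.

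\section{Monomial Valuations}\label{valuations}

Given a seed $t$ and a vector $\nu^t\in\R^m$, define a valuation $\nu$ by taking $\nu(f)$ to be the least value of $\langle\nu^t,e\rangle$ over the monomials $x_t^e$ of a Laurent polynomial $f$. The initial forms of the variables of an adjacent seed are algebraically independent, so $\nu$ has the same description in every seed. We write $\V$ for the set of these valuations. Each seed identifies $\V$ with $\R^m$.

Put $\eta^t_j(\nu)=\nu(\hy_{j;t})$, so that $\eta^t(\nu)=B_t^T\nu^t$. Under mutation at $k$, we have $\eta'_k=-\eta_k$ and
\begin{equation}\label{eta}
\eta'_j=\eta_j+[b_{kj}]_+\eta_k-b_{kj}\min(\eta_k,0)\qquad(j\ne k).
\end{equation}

\begin{defo}
The \emph{chambers} of a seed $t$ are the sets
\[
C_t^\pm=\{\nu\in\V\colon \pm\eta_k^t(\nu)\ge0\text{ for all }k\le n\}.
\]
A valuation has \emph{type $\pm$} if it lies in some $C_t^\pm$, and is \emph{admissible} if it has either type. It is a \emph{grading} if $\eta_k^t(\nu)=0$ for all $k\le n$. We write $\Gamma$ for the vector space of gradings, which does not depend on $t$.
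\end{defo}

By (F2), we have $\nu(x)=\langle\nu^t,g^t(x)\rangle$ on $C_t^+$ and $\nu(x)=\langle\nu^t,\cg^t(x)\rangle$ on $C_t^-$. In particular, every change of seed is linear on each chamber. The algebra $U$ is graded by the gradings, and the cluster variables are homogeneous. We have $\nu(f)\le\nu(f')$ for each homogeneous component $f'$ of $f$. If $f$ is homogeneous and $\delta\in\Gamma$, then $(\nu+\delta)(f)=\nu(f)+\delta(f)$.

On $C_s^+$, the function $\eta_k^t$ is the pairing of $\eta^s$ with the $k$th $c$-vector of $t$ with respect to $s$. So $Q$ has a reddening sequence if and only if the interior of some $C_s^+$ meets some $C_t^-$, and then $C_s^+=C_t^-$. By mutation invariance, applied to $-B$, every chamber of type $-$ is then a chamber of type $+$.

A \emph{real monomial} is a formal product $R$ of the variables of one seed, with real exponents which are non-negative on the cluster. Comparing (F4) with \eqref{eta}, we see that there are valuations $\nu_R^\pm$ such that, for all seeds $t$,
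\[
\eta^t(\nu_R^+)=\cg^t(R),\qquad \eta^t(\nu_R^-)=-g^t(R).
\]
As $R$ runs through the real monomials in $t$, the valuation $\nu_R^\pm$ runs through $C_t^\pm$. It is a grading exactly when $R$ involves only frozen variables.

\begin{lemma}\label{reciprocity}
For real monomials $R$ and $R'$, we have $\nu_R^+(R')=\nu_{R'}^-(R)$.
\end{lemma}

\begin{proof}
Let $R=x_t^e$ and $g=g^t(R')$. The two sides are $g^T(B_t^T)^{-1}e$ and $-e^T(B_t^T)^{-1}g$. These agree, since $B_t$ is skew-symmetric.
\end{proof}

Now fix an $I$-pattern through a seed $t$. A grading $\omega\in\Gamma_I$ is \emph{generic} if the numbers $\eta_j^t(\omega)$, for $j\le n$ and $j\notin I$, are linearly independent over $\mathbb{Q}$. These numbers are the same for all seeds of the $I$-pattern. We write $\ini_\omega f$ for the component of least $\omega$-degree of $f\in U_I$. It again lies in $U_I$.

\begin{prop}\label{initial}
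Let $\omega\in\Gamma_I$ be generic and let $s$ be any seed. Then there is a seed $r$ of the $I$-pattern such that the elements $u_i=\ini_\omega x_{i;s}$ form a basis of the group of Laurent monomials in $r$. In each $u_i$, the exponents of the variables $x_{j;r}$ with $j\in I$ are non-negative.
\end{prop}

\begin{proof}
The last statement holds for every Laurent monomial lying in $U_I$, as we see by mutating at $j$. For the first, we use induction on the distance from $t$ to $s$. We also show that the matrix $A=(a_{ji})$, whose $i$th column is the exponent of $u_i$, satisfies $B_r=AB_sA^T$.

Let $s'=\mu_ks$, and let $u'_k$ be the initial form of the new variable. The initial form of $\hy_{k;s}$ is $\hy_r^{\,c}$, where $c=(A^T)^{-1}e_k$. Note that $c_j$ is the exponent of $u_k$ in $x_{j;r}$. In particular, $c_j=0$ for $j>n$. There are two cases.

Case 1: Suppose $\omega(\hy_{k;s})\ne0$. Only one term of the exchange relation contributes to $u_k'$. So $A$ is replaced by $AE$, with $E$ as in Section~\ref{background}, and we keep the same seed $r$.

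Case 2: Suppose $\omega(\hy_{k;s})=0$. Since $\omega$ is generic, $c$ is supported on $I$. Now $u_ku'_k$ is a binomial in the $u_i$ with $i\ne k$. For $j\in I$, the variable $x_{j;r}$ is Laurent in $s'$, and is its own initial form. It is therefore a Laurent polynomial in $u_k'$ and the $u_i$ with $i\neq k$, and this forces $c_j\ge0$.

We have $\sum_ja_{ji}c_j=\delta_{ik}$, with all terms non-negative. So if $c_j>0$, then row $j$ of $A$ is zero outside column $k$. As $A$ is invertible, it follows that $c=e_j$ for a single $j\in I$, and that $a_{jk}=1$. Thus $\hy_{k;s}$ has initial form $\hy_{j;r}$, and only $u_k$ involves $x_{j;r}$. Hence $u_k'$ is the new variable of $\mu_jr$ multiplied by a Laurent monomial in the other variables. The new exponent matrix is $E_rAE_s$, where $E_r$ and $E_s$ belong to the two mutations, taken with the same sign. It is invertible over $\Z$ and satisfies the required identity.
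\end{proof}

\begin{coro}\label{chambers}
Each chamber is contained in a chamber of the same type for the $I$-pattern.
\end{coro}

\begin{proof}
Choose a generic $\omega$ with $\eta_j^t(\omega)>0$ for all $j\le n$ outside $I$. Then $\ini_\omega x$ contains the term of exponent $g^t(x)$. So, for a real monomial $R$ in $s$, the valuation $\nu_R^-$ is the valuation attached in the $I$-pattern to the real monomial $\ini_\omega R$ in $r$. For type $+$, we use $-\omega$ and $\cg$.
\end{proof}

\begin{defo}
Let $\D$ be the set of valuations $\delta$ with the following property. For some $I$-pattern, $\delta$ is a grading which vanishes on its frozen variables and is non-negative on its cluster variables. We put
\[
U^+=\{0\neq f\in U\colon \delta(f)\ge0\text{ for all }\delta\in\D\}.
\]
\end{defo}

\note The set $U^+$ contains the homogeneous components of its elements, and $U^+\subseteq U_I^+$ for every $I$-pattern.

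\begin{coro}\label{extension}
Every cluster variable lies in $U^+$.
\end{coro}

\begin{proof}
Let $\delta\in\D$ come from an $I$-pattern. If $\omega\in\Gamma_I$ is generic and close enough to $\delta$, then $\delta(x)=\delta(\ini_\omega x)$. This is non-negative by Proposition~\ref{initial}.
\end{proof}

\begin{lemma}\label{negative}
Suppose that $\nu\in C_t^\pm$ vanishes on the frozen variables and is non-positive on all cluster variables. Define $\bar\nu\in C_t^\mp$ by $\bar\nu^t=-\nu^t$. Then $\bar\nu\in\D$, and $\nu\le0$ on $U^+$.
\end{lemma}

\begin{proof}
By skew-symmetry, $\sum_{k\le n}\nu_k^t\,\eta_k^t(\nu)=0$. All terms have the same sign, so $\eta_k^t(\nu)=0$ on the support $I$ of $\nu^t$. Thus $\nu$ and $\bar\nu$ are opposite gradings of the $I$-pattern through $t$, and $\bar\nu\in\D$. Finally, $\nu(f)+\bar\nu(f)\le0$ for all $f\in U$.
\end{proof}

\section{Approximate Roots of Cluster Variables}\label{roots}

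In this section, we work in the initial seed $x_1,\ldots,x_m$, and write $|\nu|=\sum_i|\nu(x_i)|$. A non-initial cluster variable has the form
\[
x=p\cdot\prod_ix_i^{-e_i},
\]
where $p$ is a polynomial divisible by no $x_i$. We put $\deg x=\deg p$. The polynomial $p$ is irreducible, by (F3) and because the $\hy_j$ form a basis of the group of Laurent monomials.

For $k\le n$, let $P_k$ be the exchange binomial. It is irreducible, since the columns of $B$ are primitive. Let $E_k$ be the exceptional divisor obtained by blowing up the generic point of $\{x_k=P_k=0\}$. It has log discrepancy $2$, and it is the only divisor of the torus of $\mu_kt_0$ lying outside the initial torus. So, by (F1), a Laurent polynomial $f$ lies in $U$ if and only if $\ord_{E_k}f\ge0$ for all $k\le n$.

\begin{lemma}\label{size}
Up to a translation in the frozen coordinates, the Newton polytope of $x$ lies in the cube $[-\deg x,\deg x]^m$. There are only finitely many cluster variables of any given degree.
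\end{lemma}

\begin{proof}
For $k\le n$, we have $0\le e_k\le\ord_{E_k}p\le\deg p$, using (F3) for the first inequality. This gives the first statement, and the second follows from (F2).
\end{proof}

The next result provides many elements of $U$ which behave like a fractional power $x^a$.

\begin{prop}\label{approx}
Let $x$ be a non-initial cluster variable, and let $0<a<1$ be rational. There is a subspace $V\subseteq U$ with $\dim V>a\deg x$ such that every non-zero $f\in V$ lies in $U^+$ and satisfies
\[
\nu(f)\ge a\nu(x)-(2m+8)|\nu|\qquad\text{for all }\nu\in\V.
\]
\end{prop}

\begin{proof}
Let $H\subseteq\PP^m$ be the irreducible hypersurface of degree $d=\deg x$ defined by $p$. Let $\J$ be the multiplier ideal of $aH$. We use two standard facts \cite[9.2.1, 9.4.8]{Laz}. Firstly, each local section $h$ of $\J$ satisfies
\begin{equation}\label{multiplier}
\ord_Eh>a\ord_EH-A(E)
\end{equation}
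for every divisor $E$ over $\PP^m$, where $A(E)$ is its log discrepancy. Secondly, by Nadel's vanishing theorem, $H^i(\PP^m,\J(j))=0$ whenever $i>0$ and $j+m+1>ad$.

Since $a<1$ and $H$ is reduced, $\J$ is trivial outside a set of codimension at least two. Choose a line $L$ which avoids this set. The Koszul resolution of $\mathcal{O}_L$ remains exact after tensoring with $\J$. Put $l=\lceil ad\rceil$. We have $H^i(\J(l-i))=0$ for $1\le i\le m-1$, so the map $H^0(\J(l))\to H^0(\mathcal{O}_L(l))$ is surjective. Hence $\dim H^0(\J(l))\ge l+1$.

Regard a non-zero $h\in H^0(\J(l))$ as a polynomial in $x_1,\ldots,x_m$, and put $f_0=h\prod_ix_i^{-\lfloor ae_i\rfloor}$. Let $\nu$ have integer coordinates, and let $c=\max(0,-\nu(x_1),\ldots,-\nu(x_m))$. On $\PP^m$, the valuation $\nu$ is the monomial valuation with homogeneous weights $c,\nu(x_1)+c,\ldots,\nu(x_m)+c$. Its log discrepancy is the sum of these weights, which is at most $(m+2)|\nu|$. So \eqref{multiplier} gives
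\[
\nu(h)+lc\ge a(\nu(p)+dc)-(m+2)|\nu|.
\]
Therefore $\nu(f_0)\ge a\nu(x)-(m+4)|\nu|$. By homogeneity and continuity, this holds for all $\nu$. Applying \eqref{multiplier} to $E_k$ gives $\ord_{E_k}f_0>-2$.

Now put $f=f_0(x_1\cdots x_n)^{m+4}$. Then $f\in U$, and $f$ satisfies the stated inequality. If $\delta\in\D$, then Corollary~\ref{extension} gives $\delta(x)\ge0$ and $\delta(x_1\cdots x_n)=|\delta|$. So $\delta(f)\ge0$, and $f\in U^+$. We take $V$ to be the space of these elements $f$, together with $0$.
\end{proof}

\section{Tests and Local Finiteness}\label{tests}

\begin{defo}
A \emph{test} is a finite formal sum $\psi=\sum\gamma_\nu\nu$ of admissible valuations, with $\gamma_\nu\ge0$, which vanishes on each frozen variable. It is evaluated on non-zero elements of $U$, and on real monomials, in the obvious way.

A test is \emph{non-positive} if $\psi(x)\le0$ for all cluster variables $x$, and is \emph{indefinite} otherwise. We write $Z(\psi)$ for the set of cluster variables on which $\psi$ vanishes.

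A test is \emph{strict} if it involves, with positive coefficients, valuations $\nu_1,\ldots,\nu_m$ which lie in one chamber and form a basis there, and also their sum $\nu_*$. We call these $m+1$ valuations a \emph{block}.
\end{defo}

By Corollary~\ref{chambers}, a test which vanishes on $z$ is a test for the link of $z$, and strictness is preserved.

Let $\K$ be the set of tests which are non-positive on $U^+$. It is enough to check this condition on homogeneous elements. By Corollary~\ref{extension}, the tests in $\K$ are non-positive.

For each seed $t$, choose a block in $C_t^+$, and let $\varphi_t$ be the sum of $\nu+\bar\nu$ over this block, where $\bar\nu^t=-\nu^t$. Then $\varphi_t(f)\le0$ for all non-zero $f\in U$, with equality only for Laurent monomials in $t$. So $\varphi_t$ is a strict test in $\K$, and $Z(\varphi_t)$ is the cluster of $t$. If $\sigma$ is a subset of this cluster, possibly empty, then
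\begin{equation}\label{phisigma}
\varphi_\sigma=\varphi_t+\sum_{k\le n,\ x_{k;t}\notin\sigma}\varphi_{\mu_kt}
\end{equation}
is a strict test in $\K$ with $Z(\varphi_\sigma)=\sigma$.

\begin{lemma}\label{simplex}
If $\psi$ is strict and non-positive, then $Z(\psi)$ is contained in a cluster.
\end{lemma}

\begin{proof}
We use induction on $n$, and may assume that there is some $z\in Z(\psi)$. Let $\omega$ be a generic grading of the link of $z$, and let $x\in Z(\psi)$. By Proposition~\ref{initial}, the elements $u_\pm=\ini_{\pm\omega}x$ are real monomials of the link, so $\psi(u_\pm)\le0$. But $\nu(u_\pm)\ge\nu(x)$ for every $\nu$. Hence $\nu(u_+)=\nu(x)=\nu(u_-)$ for all $\nu$ in a block of $\psi$.

This block lies in a chamber of a seed $r$ of the link, and contains a basis. So $u_+$ and $u_-$ have the same vector $g^r$, or the same vector $\cg^r$, and therefore the same $\omega$-degree. Thus $x=u_+$, and (F3) shows that $x$ is $z$ or a cluster variable of the link. We conclude by applying the induction hypothesis to the link.
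\end{proof}

We now come to the local finiteness theorem. When speaking of nearby tests, we fix a finite set of valuations and vary the coefficients.

\begin{theo}\label{gap}
Let $\psi\in\K$ be strict. There is a constant $C$ such that
\[
\deg x\le C\,(1+|\psi(x)|)
\]
for all non-initial cluster variables $x$. Consequently, every test $\psi'$ close enough to $\psi$ satisfies $\psi'(x)<0$ for all $x\notin Z(\psi)$.
\end{theo}

\begin{proof}
The constants $C_i$ below depend only on $\psi$. Let $\nu_1,\ldots,\nu_m,\nu_*$ be a block of $\psi$, lying in a chamber of the seed $s$. Take $V$ as in Proposition~\ref{approx}, and let $0\ne f\in V$. We have $\nu(f)\ge a\nu(x)-C_1$ for each $\nu$ occurring in $\psi$, and also $\psi(f)\le0$. Since $\nu_*$ has a positive coefficient, it follows that
\[
\nu_*(f)\le a\nu_*(x)+C_2(1+a|\psi(x)|).
\]
As $x$ is a cluster variable, $\nu_*(x)=\sum_i\nu_i(x)$. So $f$ has a monomial $x_s^e$ whose exponent satisfies
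\begin{gather*}
\langle\nu_i^s,e\rangle\ge a\nu_i(x)-C_1\quad(1\le i\le m),\\
\sum_i\langle\nu_i^s,e\rangle\le\sum_ia\nu_i(x)+C_2(1+a|\psi(x)|).
\end{gather*}
These inequalities do not depend on $f$. They define a simplex containing at most $C_3(1+a|\psi(x)|)^m$ lattice points. Taking the coefficients of the corresponding monomials is injective on $V$, so
\[
a\deg x<C_3(1+a|\psi(x)|)^m.
\]
Choosing $a$ with $2+|\psi(x)|\le a^{-1}\le3+|\psi(x)|$ proves the first statement.

Let $\varepsilon>0$. Since tests vanish on the frozen variables, Lemma~\ref{size} shows that $|\psi'(x)-\psi(x)|\le\varepsilon\deg x$ for all non-initial $x$, once $\psi'$ is close enough to $\psi$. So $\psi'(x)<0$ whenever $\deg x$ is large. Only finitely many cluster variables remain, and for these we use continuity.
\end{proof}

It turns out that the hypothesis $\psi\in\K$ can be checked on the cluster variables alone.

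\begin{theo}\label{cone}
\textup{(i)} Every non-positive test lies in $\K$.

\textup{(ii)} Let $\varphi$ be strict and non-positive, and let $\chi$ be indefinite. There is a unique $\mu\ge0$ such that $\varphi+\mu\chi$ is non-positive and vanishes on some cluster variable $x$ with $\chi(x)>0$.
\end{theo}

\begin{proof}
The uniqueness in (ii) is clear. We use induction on $n$. If $n=0$, the homogeneous elements of $U$ are monomials in the frozen variables, and there is nothing to prove. Suppose $n\ge1$.

Step 1: \emph{A non-positive test $\psi$ with $Z(\psi)\ne\emptyset$ lies in $\K$.} Indeed, $\psi$ is a non-positive test for the link of some $z\in Z(\psi)$. By induction, it is non-positive on $U_I^+\supseteq U^+$.

Step 2: \emph{Part \textup{(ii)} holds if $\varphi\in\K$.} Choose a seed $t$ containing a cluster variable $x_0$ with $\chi(x_0)>0$. For $0\le\tau\le1$, let $\varphi^\tau=(1-\tau)\varphi_t+\tau\varphi$, which is a strict test in $\K$. Let $T$ be the set of $\tau$ for which the required number $\mu(\tau)$ exists for $\varphi^\tau$, and put $\psi^\tau=\varphi^\tau+\mu(\tau)\chi$. We have $0\in T$, with $\mu(0)=0$. By Step 1, $\psi^\tau\in\K$ for all $\tau\in T$.

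The set $T$ is closed. For suppose that $\tau_j\in T$ tends to $\tau$. The numbers $\mu(\tau_j)$ are bounded, as we see by evaluating at $x_0$, so we may assume that they converge. The limit $\psi$ of the tests $\psi^{\tau_j}$ is strict and lies in $\K$. By Theorem~\ref{gap}, $Z(\psi^{\tau_j})\subseteq Z(\psi)$ for large $j$. So $\tau\in T$.

The set $T$ is also open. Given $\tau_0\in T$, put
\[
\mu'(\tau)=\min\{-\varphi^\tau(x)/\chi(x)\colon x\in Z(\psi^{\tau_0}),\ \chi(x)>0\}.
\]
This is a minimum over a finite non-empty set. It is continuous and non-negative, and $\mu'(\tau_0)=\mu(\tau_0)$. The test $\varphi^\tau+\mu'(\tau)\chi$ is non-positive on $Z(\psi^{\tau_0})$ by construction. For $\tau$ near $\tau_0$, it is negative on all other cluster variables by Theorem~\ref{gap}. So $\tau\in T$. We conclude that $1\in T$.

Step 3: \emph{On homogeneous elements, every test $\psi$ agrees with a sum of indefinite tests and tests in $\K$.} By Lemma~\ref{negative}, a test consisting of a single valuation is indefinite or lies in $\K$.

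If $B^\circ$ is invertible, then a grading may be given arbitrary values on the frozen variables, and these values determine it. So we may subtract a grading from each valuation in $\psi$ to make it vanish on the frozen variables, and the sum is unchanged.

If $B^\circ$ is singular, there is a grading $\delta$ which vanishes on the frozen variables and is positive on some cluster variable. We write $\psi=(\psi+N\delta)+(-N\delta)$, with $N$ so large that the first term is indefinite.

Step 4: We can now prove (i), and then (ii) follows from Step 2. Let $\psi$ be non-positive, and take $\varphi_\emptyset$ as in \eqref{phisigma}. Suppose that there is a largest $c\ge0$ with $\varphi=\varphi_\emptyset+c\psi\in\K$. Then $\varphi$ is strict and $Z(\varphi)=\emptyset$. By Steps 1 and 2, for each indefinite $\chi$ there is some $\mu>0$ with $\varphi+\mu\chi\in\K$. By Step 3 and convexity, $\varphi+\varepsilon\psi\in\K$ for some $\varepsilon>0$. This is a contradiction. Hence $\varphi_\emptyset+c\psi\in\K$ for all $c\ge0$, and so $\psi\in\K$.
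\end{proof}

\section{Contractible Subcomplexes}\label{subcomplexes}

For a test $\chi$, let $\Delta_\chi$ be the full subcomplex of $\Delta$ on the cluster variables with $\chi(x)>0$. Theorem~\ref{graded} is the special case of the following result in which $\chi$ is a grading.

\begin{theo}\label{positivepart}
If $\chi$ is indefinite, then $\Delta_\chi$ is contractible.
\end{theo}

\begin{proof}
It is enough to show that the inclusion of each finite non-empty subcomplex $L\subseteq\Delta_\chi$ is null-homotopic. Let $P$ be a simplex with one vertex for each non-empty simplex $\sigma$ of $L$. The barycentric subdivision of $L$ is a subcomplex of $P$.

For $p\in P$, let $\varphi^p$ be the corresponding convex combination of the tests $\varphi_\sigma$ in \eqref{phisigma}. Let $\mu(p)$ be given by Theorem~\ref{cone}(ii), and put
\[
Z_p=\{x\in Z(\varphi^p+\mu(p)\chi)\colon\chi(x)>0\}.
\]
By Lemma~\ref{simplex}, $Z_p$ is a non-empty simplex of $\Delta_\chi$. The argument for closedness in Step 2 above, together with the uniqueness of $\mu(p)$, shows that $Z_{p'}\subseteq Z_p$ for all $p'$ near $p$.

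We can therefore subdivide $P$ so finely that, on each simplex of the subdivision, all of the sets $Z_p$ lie in a single simplex of $\Delta_\chi$. Sending each vertex $p$ to an element of $Z_p$ defines a simplicial map $f\colon P\to\Delta_\chi$.

Suppose that $p$ lies in the face of $P$ given by a chain $\sigma_0\subset\cdots\subset\sigma_k$. Then $Z(\varphi^p)$ is one of the $\sigma_i$. So $\mu(p)=0$ and $Z_p\subseteq\sigma_k$. Thus $f$ maps this face into $\sigma_k$, and $f|_L$ is homotopic to the inclusion along straight lines. As $P$ is contractible, the result follows.
\end{proof}

\begin{coro}\label{nonnegative}
Suppose that some non-zero admissible valuation $\nu$ vanishes on the frozen variables and is non-negative on all cluster variables. Then $\Delta$ is contractible.
\end{coro}

\begin{proof}
The valuation $\nu$ is positive on some variable of each cluster, so $\Delta_\nu$ is contractible. Let $\sigma$ be a non-empty simplex on whose vertices $\nu$ vanishes. Then $\nu$ is an indefinite test for the pattern obtained by freezing $\sigma$. So the part $L_\sigma$ of the link of $\sigma$ which lies in $\Delta_\nu$ is contractible too.

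We obtain $\Delta$ from $\Delta_\nu$ by attaching the joins $\sigma*L_\sigma$ along $\partial\sigma*L_\sigma$, in order of increasing dimension of $\sigma$. Both of these complexes are contractible, so the homotopy type does not change.
\end{proof}

To go further, we use tests built from valuations of type $+$ only.

\begin{defo}
A \emph{product} is a finite formal product $Y=\prod x^{a_x}$ of cluster variables, not necessarily from one seed, and frozen variables. The exponents are real, and are non-negative for cluster variables. We put $\nu(Y)=\sum a_x\nu(x)$.

We call $Y$ \emph{full} if all variables of some cluster have positive exponents. It has \emph{degree zero} if $\delta(Y)=0$ for all $\delta\in\Gamma$.
\end{defo}

Put $\psi_Y=\sum\nu^+_{x^{a_x}}$. By Lemma~\ref{reciprocity},
\begin{equation}\label{psiY}
\psi_Y(R)=\nu_R^-(Y)
\end{equation}
for every real monomial $R$. In particular, $\psi_Y$ is a test exactly when $Y$ has degree zero. It is a non-positive test exactly when $\nu(Y)\le0$ for all $\nu$ of type $-$.

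If $Y$ is also full, then $\psi_Y$ agrees on the cluster variables with a strict test. This is because an interior point of a chamber is a positive combination of a block. So Lemma~\ref{simplex} and Theorem~\ref{cone}(ii) apply to $\psi_Y$.

\begin{prop}\label{dichotomy}
Let $n\ge1$. Either $\Delta$ is contractible, or there is a full product $Y$ with $\nu(Y)\le0$ for all valuations $\nu$ of type $-$.
\end{prop}

\begin{proof}
Suppose that there is no such $Y$. We may also suppose that Corollary~\ref{nonnegative} does not apply. Regard the points of $\Delta$ as real monomials $R$ in cluster variables, with exponents summing to $1$.

We claim that for each such $R$ there is a full product $Y$ of degree zero with $\nu_R^-(Y)>0$. If not, the convex cone of pairs $(Y|_\Gamma,\nu_R^-(Y))\in\Gamma^*\times\R$, with $Y$ full, is disjoint from the ray $\{0\}\times\R_{>0}$. Separating them, we find $\delta\in\Gamma$ and $c\ge0$, not both zero, such that $\nu=\delta+c\nu_R^-$ is non-positive on all full products. Then $\nu$ is a non-zero admissible valuation which vanishes on the frozen variables and is non-positive on the cluster variables. By Lemma~\ref{negative} and Corollary~\ref{extension}, Corollary~\ref{nonnegative} applies to $\bar\nu$. This proves the claim.

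Let $L\subseteq\Delta$ be a finite non-empty subcomplex. By \eqref{psiY} and compactness, there are full products $Y_1,\ldots,Y_k$ of degree zero such that some $\psi_{Y_j}$ is positive at each point of $L$. Let $P$ be the simplex on $k$ vertices. For $p\in P$, the test $\chi_p=\sum p_j\psi_{Y_j}$ comes from a full product, so it is indefinite by assumption. Consider the open set
\[
W=\{(p,R)\in P\times\Delta\colon\chi_p(R)>0\}.
\]
Its fibre over $p$ deformation retracts onto $\Delta_{\chi_p}$, and so is contractible by Theorem~\ref{positivepart}. Since $W$ is open, the map $W\to P$ is a Serre microfibration. A Serre microfibration with weakly contractible fibres is a Serre fibration \cite[Lemma 2.2]{Wei}. So $W$ is weakly contractible.

Taking $p_j$ proportional to $[\psi_{Y_j}(R)]_+$ factors the inclusion $L\to\Delta$ through $W$. This inclusion is therefore null-homotopic, and $\Delta$ is contractible.
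\end{proof}

\section{Reddening Sequences}\label{reddening}

It remains to show that the second alternative in Proposition~\ref{dichotomy} leads to a reddening sequence. Suppose that
\begin{equation}\tag{$*$}
Y\text{ is a full product with }\nu(Y)\le0\text{ for all }\nu\text{ of type }-.
\end{equation}
Then $Y$ has degree zero. By Lemma~\ref{simplex}, the set $\sigma(Y)=\{z\colon\nu_z^-(Y)=0\}$ of cluster variables is contained in a cluster.

\begin{lemma}\label{link}
Suppose $(*)$ holds and $z\in\sigma(Y)$. Let $Y'$ be obtained from $Y$ by replacing each variable with its initial form for $\nu_z^-$. Then $Y'$ satisfies $(*)$ for the link of $z$, and $\sigma(Y')=\sigma(Y)\setminus\{z\}$. Also, $\nu(Y)\le\nu(Y')$ for all $\nu\in\V$.
\end{lemma}

\begin{proof}
The valuation $\nu_z^-$ is a generic grading of the link. So $Y'$ is a full product for the link, by Proposition~\ref{initial}. The inequality holds because taking an initial form only removes monomials.

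In any seed of the link, we have $(\nu_z^-+\varepsilon\nu)(Y)=\varepsilon\nu(Y')$ for small $\varepsilon>0$. If $\nu$ has type $-$ for the link, then $\nu_z^-+\varepsilon\nu$ has type $-$ for the original pattern. This gives $(*)$ for $Y'$. Taking $\nu=\nu_w^-$, where $w$ is a cluster variable of the link, and using linearity on chambers, we get $\nu_w^-(Y')=\nu_w^-(Y)$. This gives $\sigma(Y')$.
\end{proof}

\begin{lemma}\label{good}
Suppose $(*)$ holds and $n\ge1$. Let $\nu\in\V$ satisfy $\nu(Y)\ge0$. Then there is a product $W$ of degree zero such that $\psi_W$ is indefinite and $\nu(W)\ge0$.
\end{lemma}

\begin{proof}
Every non-zero test consisting of a single valuation $\nu'$ of type $+$ is indefinite. For otherwise, by Lemma~\ref{negative} and Corollary~\ref{extension}, $\bar\nu'$ would be a non-zero valuation of type $-$ which vanishes on the frozen variables and is non-negative on the cluster variables. This would give $\bar\nu'(Y)>0$.

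If $B^\circ$ is singular, there is a non-trivial real monomial $W$ of degree zero in the frozen variables, and we use $W$ or $W^{-1}$. If $B^\circ$ is invertible, then $Y$ is the product of real monomials $W_x$ of degree zero, each being $x^{a_x}$ times a monomial in the frozen variables. At least one of these has $\nu(W_x)\ge0$.
\end{proof}

\begin{prop}\label{zeros}
Suppose $(*)$ holds. Then $\nu(Y)\le0$ for all $\nu\in\V$. If $\nu(Y)=0$, then $\nu=\nu_R^-$ for a real monomial $R$ in $\sigma(Y)$ and the frozen variables.
\end{prop}

\begin{proof}
We use induction on $n$. If $n=0$, every valuation is a grading and the result is clear.

Case 1: Suppose $\sigma=\sigma(Y)$ is non-empty. Choose a seed $t$ containing $\sigma$, and let $z\in\sigma$. By Lemma~\ref{link} and induction, $\nu(Y)\le\nu(Y')\le0$ for all $\nu$. Moreover, if $\nu(Y)=0$, then the numbers $\eta_k^t(\nu)$ with $k\le n$ vanish outside $\sigma$ and are non-positive on $\sigma\setminus\{z\}$. If $\sigma$ has at least two elements, we finish by making a second choice of $z$.

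So let $\sigma=\{z\}$, and suppose that the entry of $\eta^t(\nu)$ at $z$ is positive. Then both $\nu_z^-$ and the opposite grading of the link vanish on $Y$. So each variable of $Y$ is equal to its initial form. By Proposition~\ref{initial} and (F3), each cluster variable of $Y$ is $z$ or belongs to the link, and a cluster contained in $Y$ must include $z$.

Let $\nu'$ be the valuation which takes the value $1$ on $z$ and $0$ on the other variables of $t$. By (F1), it is non-negative on the cluster variables of the link. Hence $\nu'(Y)>0$, contradicting the inequality already proved.

Case 2: Suppose $\sigma(Y)$ is empty, and let $\nu(Y)\ge0$. Choose $W$ as in Lemma~\ref{good}. By Theorem~\ref{cone}(ii), there is some $\mu\geq0$ such that $YW^\mu$ satisfies $(*)$ and $\sigma(YW^\mu)\ne\emptyset$. Case 1 shows that $\nu(Y)=0$ and that $\nu=\nu_R^-$ for some $R$. Since $\sigma(Y)$ is empty, $R$ involves only frozen variables.
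\end{proof}

\note Replacing $B$ by $-B$ interchanges the two types. So the results of this section also hold with $+$ in place of $-$.

\begin{prop}\label{red}
If $(*)$ holds, then $Q$ has a reddening sequence.
\end{prop}

\begin{proof}
We use induction on $n$, proving the statement for both types at once. The case $n=0$ is trivial.

By Proposition~\ref{zeros}, $Y$ also satisfies $(*)$ for type $+$. We apply Lemma~\ref{good}, with $\nu=0$, and Theorem~\ref{cone}(ii), both with the types interchanged. This allows us to assume that $\nu_z^+(Y)=0$ for some cluster variable $z$, with $(*)$ still holding for type $+$. By Proposition~\ref{zeros} for type $+$, we again have $\nu(Y)\le0$ for all $\nu$. Proposition~\ref{zeros} for type $-$ now shows that $\nu_z^+$ lies in some chamber $C_t^-$.

By Lemma~\ref{link} and induction, the link of $z$ has a reddening sequence. By Corollary~\ref{chambers}, $C_t^-$ lies in a chamber of type $-$ for the link. This is also a chamber of type $+$ for the link, belonging to some seed $r$ containing $z$. So $\eta_k^r\ge0$ on $C_t^-$ for every $k\le n$ other than the index of $z$. The remaining coordinate is positive at $\nu_z^+$, and hence nearby.

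Thus $C_r^+$ contains a non-empty open subset of $C_t^-$. As noted in Section~\ref{valuations}, this means that $Q$ has a reddening sequence.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
If $\Delta$ is not contractible, then $(*)$ holds for some $Y$ by Proposition~\ref{dichotomy}. So $Q$ has a reddening sequence by Proposition~\ref{red}.
\end{proof}

We finish with two families of examples.

\begin{coro}
The complex $\Delta(Q)$ is contractible in each of the following cases.

\textup{(i)} The quiver $Q$ has a non-degenerate potential whose Jacobian algebra is infinite dimensional.

\textup{(ii)} Some quiver mutation equivalent to $Q$ has, as a full subquiver, an oriented triangle with multiplicities $a,b,c\ge2$ satisfying $a^2+b^2+c^2-abc\le4$.
\end{coro}

\begin{proof}
In (i), there is no reddening sequence \cite{BDP,KD}. In (ii), every quiver mutation equivalent to the triangle is again an oriented triangle \cite{BBH}. Giving each vertex the multiplicity of the opposite side defines a grading in which every cluster variable has positive degree. So no cluster variable has a non-positive $g$-vector, and the triangle has no reddening sequence. By \cite{Mul}, neither does $Q$. In both cases, Theorem~\ref{main} applies.
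\end{proof}

\end{document}
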